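\documentclass[a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\wT}{\widetilde{\mathcal{T}}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\tree}{\mathfrak{T}}
\newcommand{\Gh}{{\Gamma_h}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Multigrid for Cut Finite Elements on Surfaces]{A Uniformly Convergent Multigrid Method for Cut Finite Elements on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the multigrid V-cycle with Gauss--Seidel smoothing solves stabilized cut finite element discretizations of the Laplace--Beltrami problem at a rate independent of the number of levels and of how the surface cuts the meshes. The result holds for smooth closed hypersurfaces in any dimension, for any polynomial degree, and on locally refined background meshes. Each cycle has linear cost. The proof rests on the normal gradient stabilization with weight $h^{-1}$. For linear elements with the full gradient, any smaller weight may be used, while with the tangential gradient smaller weights can destroy the uniform rate. In contrast to the classical situation, the additive (BPX) version of the method is not optimal: its condition number has exact order $|\log h|$ on every such surface. We also obtain an optimal preconditioner for vector-valued problems with a weakly enforced tangential condition.
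\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Earlier Work}
Cut, or trace, finite element methods discretize an equation on a surface with functions defined on a volume mesh, which the surface may intersect arbitrarily \cite{ORG}. Small intersections lead to ill conditioned matrices. Remedies include diagonal scaling \cite{OR}, face penalties \cite{BHL}, the use of the full instead of the tangential gradient \cite{DER,Reu}, and a volume penalty on the normal gradient \cite{BHLM,GLR}. Hansbo, Larson and Massing \cite{HLM} combined the last two devices with a weakly enforced tangential condition to solve the Darcy problem on a surface. The normal gradient stabilization is now also standard for surface flow problems \cite{JR,ORZ,OS}, and penalty-free alternatives continue to be developed \cite{Xia}.

Stabilization brings the condition number of the stiffness matrix down to $O(h^{-2})$. The resulting bound for the number of conjugate gradient iterations still grows like $h^{-1}$. For triangulated surfaces, multigrid methods remove this growth up to logarithms \cite{KY} or completely \cite{BP}, but they need a hierarchy of surface meshes. For cut elements on volume domains, a multigrid method is studied in \cite{LGR} and optimal preconditioners are analyzed in \cite{GR}. There the cut elements form a thin layer next to a standard discretization. On a surface every element is cut.

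A hierarchy of background meshes is easy to build. Chuang et al.\ \cite{Chu} used one for multigrid with traces of splines, and Chen and Macdonald \cite{CM} did so for the closest point method. Both report fast convergence in experiments. To our knowledge it has remained open whether multigrid, or any other iteration of linear cost, converges uniformly for cut finite elements on surfaces.

\subsection{New Contributions}
We answer this question for the ordinary V-cycle, with the nested background spaces, Galerkin coarse matrices, and one Gauss--Seidel sweep in each direction. If the normal gradient is penalized with weight $\tau h^{-1}$, $0<\tau\le1$, then the contraction number in the energy norm satisfies
\[
q\le 1-c\tau,
\]
and $q\le 1-c$ for linear elements with the full gradient (Theorem~\ref{thm:main}). The constant $c>0$ is independent of the number of levels, the refinement pattern and the position of the surface. The choice $\tau=1$, which is known to retain optimal accuracy \cite{BHLM,GLR}, therefore gives an optimal solver for every degree. The factor $\tau$ is sharp up to a logarithm (Theorem~\ref{thm:weight}).

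The classical proof of uniform convergence combines a stable decomposition with a strengthened Cauchy--Schwarz inequality \cite{Xu92}. These two properties would also make the BPX preconditioner \cite{BPX} optimal, and we show that here it is not (Theorem~\ref{thm:bpx}). The reason is that the signed distance function looks oscillatory on all levels at once. The regularity-free theory \cite{BPWX} does without the second property, but its bound deteriorates with the number of levels.

Our proof uses the two features of the stabilization on which \cite{HLM} is built. First, it is consistent with extension in the normal direction. Coarse interpolants of an extended heat flow therefore have small residuals, and this suffices when the sweep is analyzed from fine to coarse. Second, it controls the variation of a discrete function across the surface, so the remainder can be assigned to the finest level. The abstract tools come from subspace correction theory \cite{Xu92,XZ,Xu96}, and local smoothing on graded meshes follows \cite{CNX}.

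The constants depend on the surface and on the degree. We do not treat nonsmooth surfaces or higher codimension.

\subsection{Outline}
Section~\ref{sec:cont} states the model problem, and Section~\ref{sec:method} defines the discretization and the V-cycle. Section~\ref{sec:prelim} contains auxiliary estimates, and Section~\ref{sec:conv} the convergence proof. Section~\ref{sec:sharp} gives the two lower bounds. Section~\ref{sec:vector} treats vector-valued problems.

\section{The Laplace--Beltrami Problem on a Surface}\label{sec:cont}

\subsection{The Continuous Surface}
Let $\Gamma\subset\RR^d$, $d\ge2$, be a smooth closed hypersurface with signed distance function $\rho$. We write $U_\delta=\{|\rho|<\delta\}$ and fix $\delta_0$ such that $\rho$, the normal $n=\nabla\rho$ and the closest point map $p$ are smooth on $\overline{U_{\delta_0}}$. The extension $F^e=F\circ p$ of a function on $\Gamma$ satisfies
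\begin{equation}\label{eq:ext}
n\cdot\nabla F^e=0,\qquad \|F^e\|_{H^r(U_\delta)}^2\le C_r\,\delta\,\|F\|_{H^r(\Gamma)}^2\qquad(\delta\le\delta_0).
\end{equation}

\subsection{The Model Problem}
Given $\kappa\ge1$, we consider
\[
\Lambda u:=\kappa u-\Delta_\Gamma u=f\quad\text{on }\Gamma .
\]
Large $\kappa$ corresponds to an implicit time step. For $\kappa=0$ see Remark~\ref{rem:zero}. Elliptic regularity and the spectral theorem give, uniformly in $\kappa$,
\begin{equation}\label{eq:reg}
\|F\|_{H^r(\Gamma)}\le C_r\|\Lambda^{r/2}F\|_\Gamma,\qquad r=0,1,2,\dots
\end{equation}

\section{A Multigrid Method for Stabilized Cut Finite Elements}\label{sec:method}

\subsection{The Background Meshes}
Let $\wT_0,\dots,\wT_J$ be nested, conforming and uniformly shape regular meshes of closed simplices which cover $U_{\delta_0}$. Put $\wT_{-1}=\emptyset$, $h_T=\operatorname{diam}T$, and $h_m=2^{-m}h_0$ for $m\in\mathbb Z$. We assume that the elements created or removed on level $j$ have size $h_j$:
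\begin{equation}\label{eq:mesh}
h_T\simeq h_j\qquad\text{for } T\in(\wT_j\setminus\wT_{j-1})\cup(\wT_{j-1}\setminus\wT_j).
\end{equation}
Uniform refinement satisfies \eqref{eq:mesh}. So does a conforming bisection mesh over a compatibly labelled quasi-uniform initial mesh, if $\wT_j$ is obtained by truncating its refinement tree at generation $jd$.

\subsection{The Discrete Surface and the Active Meshes}
The discrete surface is a graph $\Gh=\{x+g(x)n(x):x\in\Gamma\}\subset U_{\delta_0}$ with $g$ Lipschitz. The lift $w^l$ of a function on $\Gh$ is defined by $w^l\circ p=w$. The active mesh and its domain are
\[
\mcT_h=\{T\in\wT_J:T\cap\Gh\ne\emptyset\},\qquad N_h=\bigcup_{T\in\mcT_h}T .
\]
We partition $\Gh$ into measurable sets $K_T\subset T$, $T\in\mcT_h$. On $K_T$, gradients are those of the restriction to $T$. The letter $h$ denotes the function equal to $h_T$ on $T$ and on $K_T$. In integrals over $\Gh$, $n_h$ is the unit normal of $\Gh$. In integrals over $N_h$, it is a measurable approximation of $n$. We make the usual assumptions
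\begin{equation}\label{eq:geo}
|\rho|\lesssim h^2\ \text{ on }\Gh,\qquad |n-n_h|\lesssim h\ \text{ on $\Gh$ and on $N_h$}.
\end{equation}
Let $\mcT_j$ consist of the elements of $\wT_j$ that contain an element of $\mcT_h$, and let $\tree=\bigcup_j\mcT_j$. In particular $\mcT_J=\mcT_h$.

Hidden constants depend only on $\Gamma$, the degree $k$ below, the shape regularity, and the constants in the assumptions. The coarsest size $h_0$ is fixed and sufficiently small in terms of these data. From Lemma~\ref{lem:stable} on, constants may also depend on $h_0$.

\subsection{The Stabilized Cut Finite Element Method}
Let $V_h$ be the space of continuous piecewise polynomials of degree $k\ge1$ on $\mcT_h$. The discrete problem is to find $u_h\in V_h$ with $A_h(u_h,w)=(f^e,w)_\Gh$ for all $w\in V_h$, where
\begin{align*}
A_h(v,w)&=(\nabla_\Gh v,\nabla_\Gh w)_\Gh+\theta\,(n_h\cdot\nabla v,n_h\cdot\nabla w)_\Gh+\kappa(v,w)_\Gh+\tau s_h(v,w),\\
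s_h(v,w)&=(h^{-1}n_h\cdot\nabla v,n_h\cdot\nabla w)_{N_h}.
\end{align*}
The parameters satisfy
\[
\theta\in\{0,1\},\qquad 0<\tau\le1,\qquad \kappa\ge1,\qquad \kappa h^2\le1\ \text{ on }N_h .
\]
The value $\theta=0$ gives the tangential gradient and $\theta=1$ the full gradient. On quasi-uniform meshes the range $h^2\lesssim\tau\le1$ is analyzed in \cite{BHLM,GLR}, and \cite{HLM} uses $\theta=1$, $\tau\simeq h^2$. We write $\|v\|_A^2=A_h(v,v)$. By Lemma~\ref{lem:key} below, this is a norm on $V_h$.

\subsection{The V-Cycle}
For $0\le j\le J$, let $\mcB_j$ consist of the piecewise linear hat functions of level $j$, restricted to $N_h$, for those vertices of $\mcT_j$ that are vertices of an element of $\wT_j\setminus\wT_{j-1}$. Under uniform refinement these are all vertices of $\mcT_j$. Let $\mcB_{J+1}$ be the Lagrange basis of $V_h$. We regard $\mcB$ as the disjoint union of these sets. For $\varphi\in\mcB$ put
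\[
P_\varphi w=\frac{A_h(w,\varphi)}{A_h(\varphi,\varphi)}\,\varphi .
\]
List $\mcB$ as $\varphi_1,\dots,\varphi_M$, starting with level $J+1$ and ending with level $0$. The order within a level is arbitrary. The descending half of the V-cycle has the error propagator
\[
E=(I-P_{\varphi_M})\cdots(I-P_{\varphi_1}).
\]
The ascending half runs through the list backwards, so the whole cycle has the propagator $E^*E$, with the adjoint taken with respect to $A_h$. This is the usual V-cycle with Galerkin coarse matrices and Gauss--Seidel smoothing. Its contraction number is $q=\|E\|_A^2$. The cycle defines a symmetric preconditioner $\mathbf B$ for the stiffness matrix $\mathbf A$, and the spectrum of $\mathbf{BA}$ lies in $[1-q,1]$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Geometric and Combinatorial Estimates}
The following consequences of \eqref{eq:ext} and \eqref{eq:geo} are standard, see \cite[Section 4.3]{HLM}. Almost everywhere on $\Gh$,
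\begin{equation}\label{eq:lift}
\nabla_\Gh w=(I+O(h))(\nabla_\Gamma w^l)^e,\qquad \mathrm d\Gamma=(1+O(h^2))\,\mathrm d\Gh ,
\end{equation}
and on both $\Gh$ and $N_h$,
\begin{equation}\label{eq:normal}
|n_h\cdot\nabla F^e|\lesssim h\,|\nabla F^e| .
\end{equation}
Moreover $|\Gh\cap B(x,r)|\simeq r^{d-1}$ for $x\in\Gh$ and $r\lesssim1$.

For $\varphi\in\mcB$, let $h_\varphi$ be the diameter of the support of the corresponding nodal function of the background mesh. The Friedrichs inequality in a chart of $\Gamma$ gives
\begin{equation}\label{eq:fried}
\|\varphi\|_\Gh\lesssim h_\varphi\|\nabla_\Gh\varphi\|_\Gh\le h_\varphi\|\varphi\|_A ,
\end{equation}
however small the intersection of this support with $\Gh$ is.

For $T\in\tree$, let $\omega(T)$ be the union of the elements touching $T$ in the first mesh $\wT_j$ that contains $T$. Let $\|w\|_{A,T}^2$ be the contribution to $\|w\|_A^2$ of the active elements inside $T$.

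\begin{lemma}\label{lem:count}
For $T\in\tree$ we have $\sum_{T'\in\mcT_h,\,T'\subset T}h_{T'}^{d-1}\lesssim h_T^{d-1}$, and hence
\begin{equation}\label{eq:local}
\|w\|_{A,T}^2\lesssim h_T^{d-1}\bigl(\|\nabla w\|_{L^\infty(T)}^2+\kappa\|w\|_{L^\infty(T)}^2\bigr).
\end{equation}
Furthermore, $\#\tree+\#\mcB\lesssim\dim V_h$.
\end{lemma}

\begin{proof}
For every $T\in\tree$, the patch $\omega(T)$ contains a ball $B_T'$ of radius $ch_T$ centered at a point of $T\cap\Gh$. If $c$ is small, the balls belonging to the active elements have bounded overlap. Summing $h_{T'}^{d-1}\lesssim|\Gh\cap B'_{T'}|$ proves the first claim. Then \eqref{eq:local} follows from $|K_{T'}|+h_{T'}^{-1}|T'|\lesssim h_{T'}^{d-1}$.

By \eqref{eq:mesh}, the balls $B'_T$ with $h_T\simeq h_m$ have bounded overlap for each $m$. Also $h\lesssim h_T$ on $\Gh\cap B'_T$. Since $d\ge2$,
\[
\#\tree\lesssim\sum_{T\in\tree}h_T^{1-d}|\Gh\cap B'_T|
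\lesssim\int_\Gh\sum_{m:\,h_m\gtrsim h}h_m^{1-d}\lesssim\int_\Gh h^{1-d}\lesssim\#\mcT_h .
\]
Finally, an element $T\in\mcT_j$ carries a function of $\mcB_j$, $j\le J$, only if $h_j\simeq h_T$. Thus $\#\mcB\lesssim\#\tree$.
\end{proof}

The coarse matrices are obtained by adding element matrices along the refinement tree. With the usual implementation of local multigrid \cite{CNX}, both this setup and one cycle therefore cost $O(\dim V_h)$ operations.

For $\varphi\in\mcB_j$ with $j\ge1$, let $\mcS(\varphi)$ be the set of elements of $\mcT_{j-1}$ containing an active element on which $\varphi$ does not vanish identically. Shape regularity and \eqref{eq:mesh} imply:
\begin{equation}\label{eq:patch}
\begin{gathered}
\text{$\#\mcS(\varphi)\lesssim1$, and $h_T\simeq h_\varphi$ for $T\in\mcS(\varphi)$;}\\
\text{each $T\in\tree$ lies in $\mcS(\varphi)$ for boundedly many $\varphi\in\mcB$.}
\end{gathered}
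\end{equation}

\subsection{Control of the Normal Variation}
The next estimate is the basic property of the stabilization. It goes back to \cite{BHLM,GLR} and is Lemma 4.1 in \cite{HLM}. We give a proof that covers graded meshes and our class of discrete surfaces.

\begin{lemma}\label{lem:key}
For $w\in V_h$ and $\alpha\in\{0,1\}$,
\[
\|h^{-\alpha-1/2}w\|_{N_h}\lesssim\|h^{-\alpha}w\|_\Gh+\|h^{1/2-\alpha}n_h\cdot\nabla w\|_{N_h}.
\]
\end{lemma}

\begin{proof}
The function $\psi=\rho-g\circ p$ vanishes exactly on $\Gh$ and satisfies $\psi(x+tn(x))=\psi(x)+t$. Fix $T\in\mcT_h$, and let $\omega$ be the union of the elements of $\wT_J$ touching $T$. By \eqref{eq:geo}, $|\nabla_\Gamma g|\lesssim h_0$. On a ball containing $\omega$, $\psi$ is therefore the sum of an affine function with unit gradient and a function with Lipschitz constant $O(h_0)$. In particular it is $2$-Lipschitz there.

We claim that there is a ball $B_T\subset T$ of radius $\simeq h_T$ such that the normal segment from any $x\in B_T$ to $\Gh$ lies in $N_h\cap\omega$.

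Shape regularity provides $c_0\in(0,1]$ with two properties. First, $T$ contains a ball $B(b,c_0h_T)$. Second, if $\sigma$ is a face of $T$ of any dimension, with barycenter $b_\sigma$, then every element meeting $B(b_\sigma,c_0h_T)$ contains $\sigma$. By convexity,
\[
B\bigl(y+s(b-y),sc_0h_T\bigr)\subset T\qquad(y\in T,\ 0<s\le1).
\]
Put $\delta=c_0^2/16$. Reversing the orientation if necessary, assume $\psi(b)\le0$. Let $y$ maximize $\psi$ over $T$, so that $\psi(y)\ge0$.

If $\psi(y)\ge\delta h_T$, then $\psi$ vanishes at a point $z=y+s(b-y)$ with $s\ge\delta/2$. The ball $B_T=B(z,sc_0h_T/3)$ has the required property, with all segments inside $T$.

Suppose that $\psi(y)<\delta h_T$. Let $\sigma$ be a face of least dimension on which $\psi$ takes a nonnegative value. If $\sigma$ is not a vertex, then $\psi|_\sigma$ has its maximum in the relative interior. The affine part of $\psi$ then has slope $O(h_0)$ along $\sigma$. In either case $|\psi(b_\sigma)|\le\delta h_T$ for small $h_0$. An element that contains $\sigma$ and a point with $\psi\le0$ is active. Hence
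\[
B(b_\sigma,c_0h_T)\cap\{\psi\le0\}\subset N_h\cap\omega .
\]
Take $s=c_0/8$, $z=b_\sigma+s(b-b_\sigma)$ and $B_T=B(z,\delta h_T)$, so that $B(z,2\delta h_T)\subset T$. For $x\in B_T$ we have $x+\delta h_Tn(x)\in T$, and thus $\psi(x)<0$. Also $|x-b_\sigma|\le2sh_T$ and $|\psi(x)|\le5sh_T$. The segment from $x$ to $\Gh$ therefore stays in $B(b_\sigma,c_0h_T)\cap\{\psi\le0\}$. This proves the claim.

Now integrate $n\cdot\nabla w$ along these segments, square, and integrate over $B_T$ in the coordinates $(p(x),\rho(x))$. Since $w|_T$ is a polynomial,
\[
\|w\|_T^2\lesssim\|w\|_{B_T}^2\lesssim h_T\|w\|_{\Gh\cap\omega}^2+h_T^2\|n\cdot\nabla w\|_{N_h\cap\omega}^2 .
\]
Multiply by $h_T^{-2\alpha-1}$ and sum over $T$. By \eqref{eq:geo} and an inverse estimate, replacing $n$ by $n_h$ adds $O(h_0^2)\|h^{-\alpha-1/2}w\|_{N_h}^2$, which is absorbed on the left.
\end{proof}

For $w\in V_h$, write $w=\sum_{\varphi\in\mcB_{J+1}}w_\varphi$, where $w_\varphi$ is a multiple of $\varphi$.

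\begin{lemma}\label{lem:fine}
For $w\in V_h$,
\begin{equation}\label{eq:fine1}
\sum_{\varphi\in\mcB_{J+1}}\|w_\varphi\|_A^2\lesssim\|h^{-1}w\|_\Gh^2+s_h(w,w).
\end{equation}
If $k=1$, then also
\begin{equation}\label{eq:fine2}
\sum_{\varphi\in\mcB_{J+1}}\|w_\varphi\|_A^2\lesssim\|h^{-1}w\|_\Gh^2+\|\nabla w\|_\Gh^2+\tau s_h(w,w).
\end{equation}
\end{lemma}

\begin{proof}
Since $\kappa h^2\le1$, each Lagrange function satisfies
$\|\varphi\|_{A,T}^2\lesssim h_T^{-2}|K_T|+\tau h_T^{d-3}$ on an active element $T$. Consequently,
\[
\sum_\varphi\|w_\varphi\|_A^2\lesssim\sum_{T\in\mcT_h}h_T^{-2}|K_T|\,\|w\|_{L^\infty(T)}^2+\tau\|h^{-3/2}w\|_{N_h}^2 .
\]
Both terms are bounded by $\|h^{-3/2}w\|_{N_h}^2$, and Lemma~\ref{lem:key} gives \eqref{eq:fine1}. If $k=1$, then $\|w\|_{L^\infty(T)}\le|w(x)|+h_T|\nabla w(x)|$ for every $x\in K_T$. Square this and integrate over $K_T$ to bound the first term. Applying Lemma~\ref{lem:key} to the second gives \eqref{eq:fine2}.
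\end{proof}

\subsection{Successive Projections}
The first bound below is one half of the Xu--Zikatanov identity \cite{XZ}. We abbreviate $P_\mu=P_{\varphi_\mu}$.

\begin{lemma}\label{lem:xz}
Let $v=\sum_\mu v_\mu$ with $v_\mu\in\operatorname{span}\{\varphi_\mu\}$, and put $\Delta(v)=\|v\|_A^2-\|Ev\|_A^2$. Then
\begin{equation}\label{eq:xz}
\|v\|_A^4\le\Delta(v)\sum_\mu\Bigl\|P_\mu\sum_{\nu\ge\mu}v_\nu\Bigr\|_A^2,
\qquad
\Delta(v)\le4\sum_\mu\|P_\mu v\|_A^2 .
\end{equation}
\end{lemma}

\begin{proof}
Set $e_0=v$, $d_\mu=P_\mu e_{\mu-1}$ and $e_\mu=e_{\mu-1}-d_\mu$. Then $\Delta(v)=\sum_\mu\|d_\mu\|_A^2$. We have $v=e_\nu+\sum_{\mu\le\nu}d_\mu$ and $A_h(e_\nu,v_\nu)=0$, so
\[
\|v\|_A^2=\sum_\nu\sum_{\mu\le\nu}A_h(d_\mu,v_\nu)=\sum_\mu A_h\Bigl(d_\mu,P_\mu\sum_{\nu\ge\mu}v_\nu\Bigr).
\]
With $S=\sum_\mu d_\mu$ we also have
$\Delta(v)=2A_h(v,S)-\|S\|_A^2\le2\sum_\mu A_h(P_\mu v,d_\mu)$.
The Cauchy--Schwarz inequality gives both bounds.
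\end{proof}

\section{Convergence of the V-Cycle}\label{sec:conv}

\subsection{Coarse Approximations}
Fix $v\in V_h$. Let $u=(v|_\Gh)^l$, and define
\[
U_m=e^{-h_m^2\Lambda}u,\qquad m\in\mathbb Z .
\]
By \eqref{eq:lift}, $\|\Lambda^{1/2}u\|_\Gamma\lesssim\|v\|_A$.

For a vertex $x$ of $\mcT_j$, let $m_j(x)$ be the last level $i\le j$ on which $x$ is a vertex of an element of $\wT_i\setminus\wT_{i-1}$. The elements around $x$ do not change between levels $m_j(x)$ and $j$, so they have size $\simeq h_{m_j(x)}$. Define the continuous piecewise linear function $u_j$ on $\mcT_j$ by
\[
u_j(x)=U^e_{m_j(x)}(x),\qquad 0\le j\le J,
\]
and put $u_{-1}=0$, $u_{J+1}=v$. For $j\le J$, the difference $u_j-u_{j-1}$ vanishes at every vertex of $\mcT_j$ that carries no function of $\mcB_j$. Thus, on $N_h$,
\begin{equation}\label{eq:dec}
u_j-u_{j-1}=\sum_{\varphi\in\mcB_j}v_\varphi\quad(0\le j\le J+1),\qquad v=\sum_{\varphi\in\mcB}v_\varphi ,
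\end{equation}
where $v_\varphi$ is a multiple of $\varphi$.

For $T\in\tree$, let $\mcM(T)=\{m:C_0^{-1}h_T\le h_m\le C_0h_T\}$. The fixed constant $C_0$ is large enough to cover all the comparabilities in \eqref{eq:mesh}, \eqref{eq:patch} and the preceding paragraph. Define
\begin{multline*}
\epsilon(T)^2=h_T^{d+1}(1+\kappa h_T^2)\sum_{m\in\mcM(T)}\Bigl(\|U_m^e\|_{W^{2,\infty}(T)}^2+\|(\Lambda U_m)^e\|_{L^\infty(T)}^2\\
+h_T^{-4}\|(U_m-U_{m-1})^e\|_{L^\infty(T)}^2\Bigr).
\end{multline*}

\begin{lemma}\label{lem:approx}
For $T\in\mcT_j$, $j\le J$, and $m\in\mcM(T)$,
\begin{equation}\label{eq:approx}
h_T^{d-3}(1+\kappa h_T^2)\|u_j-U_m^e\|_{L^\infty(T)}^2+h_T^{d-1}\|\nabla(u_j-U_m^e)\|_{L^\infty(T)}^2\lesssim\epsilon(T)^2 .
\end{equation}
Moreover,
\begin{equation}\label{eq:sum}
\sum_{T\in\tree}\epsilon(T)^2+\sum_{m\in\mathbb Z}h_m^{-2}\|u-U_m\|_\Gamma^2\lesssim\|v\|_A^2 .
\end{equation}
\end{lemma}

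\begin{proof}
At each vertex of $T$, $u_j-U_m^e$ is a telescoping sum of boundedly many differences $\pm(U_i-U_{i-1})^e$ with $i\in\mcM(T)$. So \eqref{eq:approx} follows from the error estimate for linear interpolation of $U_m^e$ and an inverse estimate.

Fix $m$. The elements $T\in\tree$ with $m\in\mcM(T)$ have bounded overlap and lie within distance $O(h_m)$ of $\Gamma$. The scaled embedding $H^d(T)\subset L^\infty(T)$, together with \eqref{eq:ext} and \eqref{eq:reg}, gives
\[
\sum_{T:\,m\in\mcM(T)}h_T^{d-1}\|F^e\|_{W^{i,\infty}(T)}^2\lesssim\sum_{r=0}^dh_m^{2r}\|\Lambda^{(r+i)/2}F\|_\Gamma^2,\qquad i=0,2 .
\]
Since $0\le e^{-t}-e^{-4t}\le3te^{-t}$, we have
$\|\Lambda^{r/2}(U_m-U_{m-1})\|_\Gamma\le3h_m^2\|\Lambda^{1+r/2}U_m\|_\Gamma$. Therefore
\[
\sum_{T\in\tree}\epsilon(T)^2\lesssim\sum_m(1+\kappa h_m^2)\sum_{r=0}^dh_m^{2r+2}\|\Lambda^{1+r/2}U_m\|_\Gamma^2 .
\]
Expand $u$ in eigenfunctions of $\Lambda$. For an eigenvalue $\lambda\ge\kappa$, put $t_m=h_m^2\lambda$. The square of the corresponding coefficient of $u$ enters the left side of \eqref{eq:sum} with a weight of order at most
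\[
\lambda\sum_{m\in\mathbb Z}\Bigl((1+t_m)\sum_{r=0}^dt_m^{r+1}e^{-2t_m}+\frac{(1-e^{-t_m})^2}{t_m}\Bigr)\lesssim\lambda ,
\]
because $(t_m)$ is a geometric sequence. This proves \eqref{eq:sum}.
\end{proof}

\subsection{Stability and Residual Estimates}
Set $K=1$ if $k=1$ and $\theta=1$, and $K=\tau^{-1}$ otherwise.

\begin{lemma}\label{lem:stable}
The decomposition \eqref{eq:dec} satisfies $\sum_{\varphi\in\mcB}\|v_\varphi\|_A^2\lesssim K\|v\|_A^2$.
\end{lemma}

\begin{proof}
Level $0$ has a bounded number of functions, and $\|U_0\|_{L^\infty(\Gamma)}\lesssim\|u\|_\Gamma$. By \eqref{eq:local} it contributes $O(\kappa\|u\|_\Gamma^2)$.

Let $\varphi\in\mcB_j$ with $1\le j\le J$. Its vertex $x$ lies in some $T\in\mcS(\varphi)$, and $v_\varphi=(U_j^e(x)-u_{j-1}(x))\varphi$. By \eqref{eq:local}, $\|\varphi\|_A^2\lesssim h_T^{d-3}(1+\kappa h_T^2)$. Hence $\|v_\varphi\|_A\lesssim\epsilon(T)$ by \eqref{eq:approx}. By \eqref{eq:patch} and \eqref{eq:sum}, these levels together contribute $O(\|v\|_A^2)$.

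For level $J+1$ we apply Lemma~\ref{lem:fine} to $w=v-u_J$. On each $T\in\mcT_h$, compare $u_J$ with $U_m^e$ for one index $m\in\mcM(T)$, $m\ge0$. Since $v=u^e$ on $\Gh$, Lemma~\ref{lem:approx} and \eqref{eq:normal} give
\begin{align*}
\|h^{-1}w\|_\Gh^2&\lesssim\sum_mh_m^{-2}\|u-U_m\|_\Gamma^2+\sum_{T\in\mcT_h}\epsilon(T)^2\lesssim\|v\|_A^2,\\
s_h(u_J,u_J)&\lesssim\sum_{T\in\mcT_h}\epsilon(T)^2\lesssim\|v\|_A^2 .
\end{align*}
As $s_h(v,v)\le\tau^{-1}\|v\|_A^2$, estimate \eqref{eq:fine1} proves the claim with $K=\tau^{-1}$.

If $k=1$ and $\theta=1$, we use \eqref{eq:fine2}. Here $\|\nabla v\|_\Gh\le\|v\|_A$, and the sets $K_T$ are disjoint, so it remains to note that
\[
\|\nabla u_J\|_\Gh^2\lesssim\sum_{T\in\mcT_h}\epsilon(T)^2+\Bigl\|\sup_{m\ge0}|\nabla_\Gamma U_m|\Bigr\|_\Gamma^2\lesssim\|v\|_A^2 .
\]
The last step uses two classical facts on a closed manifold: the gradient bound $|\nabla_\Gamma e^{t\Delta_\Gamma}u|\le e^{Ct}e^{t\Delta_\Gamma}|\nabla_\Gamma u|$, see \cite[Chapter 3]{BGL}, and the maximal inequality $\|\sup_{t>0}e^{t\Delta_\Gamma}|F|\,\|_\Gamma\lesssim\|F\|_\Gamma$, see \cite[Chapter III]{Stein}.
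\end{proof}

The next lemma replaces the strengthened Cauchy--Schwarz inequality. It concerns only the particular functions $u_j$.

\begin{lemma}\label{lem:res}
It holds that $\sum_{j=1}^{J+1}\sum_{\varphi\in\mcB_j}\|P_\varphi u_{j-1}\|_A^2\lesssim\|v\|_A^2$.
\end{lemma}

\begin{proof}
Fix $\varphi\in\mcB_j$ and an index $m$ with $h_m\simeq h_\varphi$. Put $\epsilon_\varphi^2=\sum_{T\in\mcS(\varphi)}\epsilon(T)^2$, and split
\begin{align*}
A_h(u_{j-1},\varphi)&=A_h(u_{j-1}-U_m^e,\varphi)+\bigl(A_h(U_m^e,\varphi)-(\Lambda U_m,\varphi^l)_\Gamma\bigr)+(\Lambda U_m,\varphi^l)_\Gamma\\
&=I+II+III .
\end{align*}
By \eqref{eq:local} and \eqref{eq:approx}, $|I|\lesssim\epsilon_\varphi\|\varphi\|_A$.

The lift $\varphi^l$ is Lipschitz, so Green's formula gives
\[
(\Lambda U_m,\varphi^l)_\Gamma=(\nabla_\Gamma U_m,\nabla_\Gamma\varphi^l)_\Gamma+\kappa(U_m,\varphi^l)_\Gamma .
\]
Thus $II$ consists of the geometric errors in \eqref{eq:lift} and the two terms of $A_h$ containing $n_h\cdot\nabla U_m^e$. The latter are small by \eqref{eq:normal}. Using Lemma~\ref{lem:count} and $h\le h_T$ on $T$, we find
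\[
|II|^2\lesssim\|\varphi\|_A^2\sum_{T\in\mcS(\varphi)}h_T^{d-1}\bigl(h_T^2\|\nabla U_m^e\|_{L^\infty(T)}^2+\kappa h_T^4\|U_m^e\|_{L^\infty(T)}^2\bigr)\lesssim\epsilon_\varphi^2\|\varphi\|_A^2 .
\]
Finally, \eqref{eq:fried} gives
\[
|III|^2\lesssim\|\varphi\|_\Gh^2\sum_{T\in\mcS(\varphi)}h_T^{d-1}\|(\Lambda U_m)^e\|_{L^\infty(T)}^2\lesssim\epsilon_\varphi^2\|\varphi\|_A^2 .
\]
Hence $\|P_\varphi u_{j-1}\|_A\lesssim\epsilon_\varphi$, and we conclude with \eqref{eq:patch} and \eqref{eq:sum}.
\end{proof}

\subsection{Uniform Convergence}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:mesh} and \eqref{eq:geo}, with $h_0$ fixed and sufficiently small. There is $c>0$, independent of $J$, $\kappa$, $\tau$, the refinement pattern and the position of $\Gh$ in the meshes, such that
\[
q\le1-c\tau .
\]
If $k=1$ and $\theta=1$, then $q\le1-c$ for all $\tau\in(0,1]$. One cycle costs $O(\dim V_h)$ operations.
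\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:xz} to the decomposition \eqref{eq:dec}, with $v_\mu=v_{\varphi_\mu}$. The list runs from fine to coarse. Hence, for $\varphi_\mu\in\mcB_j$,
\[
\sum_{\nu\ge\mu}v_\nu=u_{j-1}+\sum_{\nu\ge\mu,\ \varphi_\nu\in\mcB_j}v_\nu .
\]
Each function of $\mcB_j$ has a nonzero $A_h$-product with only boundedly many others of the same level. Lemmas~\ref{lem:stable} and~\ref{lem:res} therefore give
\[
\sum_\mu\Bigl\|P_\mu\sum_{\nu\ge\mu}v_\nu\Bigr\|_A^2\lesssim\sum_{j=1}^{J+1}\sum_{\varphi\in\mcB_j}\|P_\varphi u_{j-1}\|_A^2+\sum_{\varphi\in\mcB}\|v_\varphi\|_A^2\lesssim K\|v\|_A^2 .
\]
By \eqref{eq:xz}, $\Delta(v)\gtrsim K^{-1}\|v\|_A^2$ for all $v\in V_h$, which is the bound on $q$. The cost was estimated after Lemma~\ref{lem:count}.
\end{proof}

\begin{remark}
For $k=1$ and $\theta=1$, Lemma~\ref{lem:key} was used only for a term with the factor $\tau$. The theorem thus also holds for the unstabilized full gradient method of \cite{DER,Reu}, where $\tau=0$, once the elements with $|K_T|=0$ are removed from $\mcT_h$.
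\end{remark}

\begin{remark}\label{rem:zero}
Let $\Gamma$ be connected, and let $A_h^0$ and $A_h^1$ be the forms with $\kappa=0$ and $\kappa=1$. The Poincar\'e inequality gives $\min_{a\in\RR}A_h^1(v+a,v+a)\simeq A_h^0(v,v)$. The cycle for $A_h^1$ is therefore an equally good preconditioner for $A_h^0$ on $V_h/\RR$.
\end{remark}

\section{Lower Bounds}\label{sec:sharp}
In this section the meshes are uniformly refined, $J\ge1$ and $\kappa=1$. We let $r_j$ be the piecewise linear interpolant of $\rho$ on $\mcT_j$. Its nodal values are $O(h_j)$, and
\begin{equation}\label{eq:rj}
\nabla r_j=n+O(h_j)\ \text{ on }N_h,\qquad r_j=O(h_j^2)\ \text{ on }\Gh .
\end{equation}

\subsection{The Additive Method}
The BPX preconditioner with diagonal scaling leads to the operator $P=\sum_{\varphi\in\mcB}P_\varphi$.

\begin{theorem}\label{thm:bpx}
Let $\tau=1$. For every $\Gamma$, $k$ and $\theta$, we have $\lambda_{\min}(P)\simeq1$ and $\lambda_{\max}(P)\simeq J$.
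\end{theorem}

\begin{proof}
Note that $A_h(Pv,v)=\sum_\varphi\|P_\varphi v\|_A^2$. Bounded overlap on each level gives $\lambda_{\max}\lesssim J$. Lemma~\ref{lem:stable} gives
\[
\|v\|_A^2=\sum_\varphi A_h(P_\varphi v,v_\varphi)\lesssim A_h(Pv,v)^{1/2}\|v\|_A ,
\]
so $\lambda_{\min}\gtrsim1$. For $v=1$, \eqref{eq:fried} yields $\|P_\varphi v\|_A^2\lesssim h_\varphi^{d+1}$. Level $j\le J$ has $O(h_j^{1-d})$ functions, and level $J+1$ has $O(h_J^{1-d})$. Summation gives $\lambda_{\min}\lesssim1$.

Now take $v=r_J$, for which $\|v\|_A\lesssim1$. We have $\int_{N_h}h^{-1}\simeq1$, and by \eqref{eq:rj},
\[
A_h(r_J,r_j)=\theta|\Gh|+\int_{N_h}h^{-1}+O(h_j)\gtrsim1\qquad(j_1\le j\le J),
\]
with $j_1$ independent of $J$. Write $r_j=\sum_{\varphi\in\mcB_j}r_\varphi$. By \eqref{eq:local}, $\sum_\varphi\|r_\varphi\|_A^2\lesssim h_j^{1-d}h_j^2h_j^{d-3}=1$. Since $A_h(v,r_j)=\sum_\varphi A_h(P_\varphi v,r_\varphi)$, it follows that $\sum_{\varphi\in\mcB_j}\|P_\varphi v\|_A^2\gtrsim1$ on each of these levels. Thus $\lambda_{\max}\gtrsim\max(1,J-j_1)$.
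\end{proof}

\subsection{The Stabilization Weight}
Let $\wT_j$ be the Freudenthal triangulation of the grid $h_j\mathbb Z^d$, where $h_0$ is a negative power of two. Let $\Gh=\Gamma$ be a smooth closed hypersurface that coincides with the plane $x_d=1/3$ in the cube $[-1,2]^d$, and take $n_h=n$.

\begin{theorem}\label{thm:weight}
In this example, with $k=1$ and $\theta=0$,
\[
\tau\lesssim1-q\lesssim J(\tau+h_J^2).
\]
\end{theorem}

\begin{proof}
The lower bound is Theorem~\ref{thm:main}. Define $v\in V_h$ by
\[
A_h(v,w)=F(w):=h_J^{-1}\int_{N_h\cap[0,1]^d}\partial_dw\qquad(w\in V_h).
\]
By \eqref{eq:rj}, $|F(r_J)|\simeq1$ and $\|r_J\|_A^2\lesssim\tau+h_J^2$. Hence $\|v\|_A^2\gtrsim(\tau+h_J^2)^{-1}$.

Let $\varphi$ be a hat function of level $j\le J$ with $F(\varphi)\ne0$. There are $O(h_j^{1-d})$ of them, and $|F(\varphi)|\lesssim h_j^{d-2}$. The vertex of $\varphi$ has distance $h_j/3$ or $2h_j/3$ from the plane. Grid lines consist of mesh edges, so $\varphi\ge1/3$ at the foot of this vertex. It follows that $\|\varphi\|_\Gamma^2\gtrsim h_j^{d-1}$, and then $\|\varphi\|_A^2\gtrsim h_j^{d-3}$ by \eqref{eq:fried}. Level $J+1$ repeats level $J$. Therefore
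\[
\sum_{\varphi\in\mcB}\|P_\varphi v\|_A^2=\sum_{\varphi\in\mcB}\frac{F(\varphi)^2}{\|\varphi\|_A^2}\lesssim J .
\]
The second bound in \eqref{eq:xz} gives $1-q\le\Delta(v)/\|v\|_A^2\lesssim J(\tau+h_J^2)$.
\end{proof}

So the weights $h$ and $h^{-1}$, which give the same order of accuracy, behave very differently in the solver. With the first, the V-cycle for the tangential gradient can need at least of order $h^{-2}/|\log h|$ iterations to halve the error. With the second, a bounded number always suffices.

\section{Tangential Vector Fields}\label{sec:vector}

\subsection{The Velocity Block}
We return to general meshes and take $\tau=1$, $\theta=0$. The forms $A_h$, $s_h$ and the preconditioner $\mathbf B$ act componentwise on $[V_h]^d$. Cut finite element methods for the vector Laplace and Stokes problems \cite{JR,ORZ} use forms of the type
\[
\mcA_h(u,v)=(\varepsilon_h(u),\varepsilon_h(v))_\Gh+\kappa(u,v)_\Gh+(h^{-2}\tilde n_h\cdot u,\tilde n_h\cdot v)_\Gh+s_h(u,v).
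\]
Here $\varepsilon_h(u)=\frac12P_\Gh(\nabla u+\nabla u^T)P_\Gh-(n_h\cdot u)H_h$ with $P_\Gh=I-n_h\otimes n_h$. The matrix field $H_h$ is uniformly bounded, and $|\tilde n_h-n|\lesssim h$. We write $\|u\|_\mcA^2=\mcA_h(u,u)$.

Let $x_i$ be the Lagrange nodes and $\ell_i$ the local mesh sizes at these nodes. Choose unit vectors $n_i$ with $|n_i-n(x_i)|\lesssim\ell_i$. Define $\Pi:[V_h]^d\to[V_h]^d$ by $(\Pi u)(x_i)=(I-n_i\otimes n_i)u(x_i)$, and denote its matrix by $\boldsymbol\Pi$. With $\mathbf D=\operatorname{diag}(\ell_i^{d-3})$, we use the auxiliary space preconditioner
\[
\mathbf B_\mcA=\mathbf D^{-1}+\boldsymbol\Pi\mathbf B\boldsymbol\Pi^T .
\]

\begin{theorem}\label{thm:vector}
The matrix of $\mcA_h$, preconditioned by $\mathbf B_\mcA$, has a condition number bounded independently of $J$, $\kappa$, the refinement pattern and the position of $\Gh$.
\end{theorem}

\begin{proof}
The quadratic form of $\mathbf B_\mcA^{-1}$ at $u$ is the minimum of $\mathbf z^T\mathbf D\mathbf z+\mathbf w^T\mathbf B^{-1}\mathbf w$ over all splittings $u=z+\Pi w$, see \cite{Xu96}. By Theorem~\ref{thm:main}, it is equivalent to the minimum of $\|h^{-3/2}z\|_{N_h}^2+\|w\|_A^2$. Inverse estimates give
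\begin{equation}\label{eq:inv}
\|z\|_A+\|z\|_\mcA\lesssim\|h^{-3/2}z\|_{N_h}\qquad(z\in[V_h]^d).
\end{equation}
It therefore suffices to prove, for all $u\in[V_h]^d$, that
\begin{equation}\label{eq:goal}
\|\Pi u\|_\mcA\lesssim\|u\|_A,\qquad \|h^{-3/2}(u-\Pi u)\|_{N_h}+\|u\|_A\lesssim\|u\|_\mcA .
\end{equation}

Put $|u|_0=\|h^{-1/2}u\|_{N_h}$. Lemma~\ref{lem:key} with $\alpha=0$ shows that $|u|_0\lesssim\min(\|u\|_A,\|u\|_\mcA)$. Let $P_\Gamma=I-n\otimes n$ and $r=\Pi u-P_\Gamma u$. Freezing $P_\Gamma$ on an active element $T$ and using an inverse estimate, we get $h_T^{-1}|r|+|\nabla r|\lesssim\|u\|_{L^\infty(T)}$ on $T$. Hence
\begin{equation}\label{eq:r}
\|r\|_A+\|r\|_\mcA+\|h^{-1}r\|_\Gh\lesssim|u|_0 .
\end{equation}
The product rule and $|\tilde n_h\cdot P_\Gamma u|\lesssim h|u|$ give $\|P_\Gamma u\|_\mcA\lesssim\|u\|_A+|u|_0$. This proves the first bound in \eqref{eq:goal}.

Next, apply Lemma~\ref{lem:key} with $\alpha=1$ to $z=u-\Pi u=(n\cdot u)n-r$. By \eqref{eq:r} and the product rule,
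\begin{equation}\label{eq:z}
\|h^{-3/2}z\|_{N_h}^2\lesssim\|h^{-1}n\cdot u\|_\Gh^2+s_h(u,u)+|u|_0^2\lesssim\|u\|_\mcA^2 .
\end{equation}
The lift $y=(P_\Gamma u)^l$ is a tangential $H^1$ field on $\Gamma$. Let $\varepsilon(y)$ be its symmetric covariant derivative. The identity
\[
2\|\varepsilon(y)\|_\Gamma^2=\|P_\Gamma\nabla_\Gamma y\|_\Gamma^2+\|\operatorname{div}_\Gamma y\|_\Gamma^2-\int_\Gamma\operatorname{Ric}(y,y)
\]
gives Korn's inequality $\|\nabla_\Gamma y\|_\Gamma\lesssim\|\varepsilon(y)\|_\Gamma+\|y\|_\Gamma$. By \eqref{eq:lift}, $\varepsilon(y)^e$ differs from $\varepsilon_h(P_\Gamma u)$ on $\Gh$ by $O(h)|\nabla_\Gamma y|^e+O(|u|)$. We absorb the first term, using that $h_0$ is small. Since $P_\Gamma u=u-z-r$, estimates \eqref{eq:inv}, \eqref{eq:r} and \eqref{eq:z} yield
\[
\|\nabla_\Gh(P_\Gamma u)\|_\Gh\lesssim\|\varepsilon_h(u-z-r)\|_\Gh+\|u\|_\Gh\lesssim\|u\|_\mcA .
\]
The same three estimates then give $\|\nabla_\Gh u\|_\Gh\lesssim\|u\|_\mcA$. The other terms of $\|u\|_A^2$ also occur in $\|u\|_\mcA^2$, which completes the proof of \eqref{eq:goal}.
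\end{proof}

\subsection{The Darcy and Stokes Systems}
A symmetric system that is uniformly bounded and inf-sup stable in a product norm is solved by MINRES at a uniform rate if each block of that norm is preconditioned optimally \cite{MW}. By Lemma~\ref{lem:key} and an inverse estimate, the stabilized mass form
\begin{equation}\label{eq:mass}
\|w\|_\Gh^2+\|h^{1/2}n_h\cdot\nabla w\|_{N_h}^2
\end{equation}
is spectrally equivalent to the diagonal matrix $\operatorname{diag}(\ell_i^{d-1})$. This gives two further solvers with linear cost per iteration, for connected $\Gamma$.

The normal gradient stabilized Darcy method of \cite{HLM} is bounded and coercive in the norm given by \eqref{eq:mass} for the velocity and by $A_h^0$ with $\theta=1$ for the pressure. It becomes symmetric when the sign of the pressure test function is reversed. Theorem~\ref{thm:main} and Remark~\ref{rem:zero} thus give a uniform rate for that method as it stands when the pressure is piecewise linear. For higher degrees they do so when the pressure is stabilized with $\tau=1$.

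For the surface Stokes problem with $\kappa=1$, Theorem~\ref{thm:vector} gives a uniform rate whenever the discretization is bounded and inf-sup stable in the norm given by $\mcA_h$ for the velocity and by \eqref{eq:mass} for the pressure. For the trace $P_2$--$P_1$ pair on quasi-uniform meshes, this stability is the subject of \cite{ORZ}.

\end{document}
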